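\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{float}
\usepackage[parfill]{parskip}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\size}{size}
\newcommand{\F}{\mathbb{F}_3}

\title{The maximum edge density of edge-critical uniquely $3$-colorable planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A uniquely $3$-colorable graph is edge-critical if the deletion of any edge creates a second $3$-coloring. In 1977, Mel'nikov and Steinberg asked how many edges such a graph can have when it is planar and has $n$ vertices. The coefficient of $n$ in the answer was known to lie between $\frac73$ and $\frac52$. We show that it is $\frac52$, which settles the problem asymptotically. More precisely, the maximum is at least $\frac52n-4\sqrt n$ and at most $\frac52n-\frac13n^{1/4}-3$ for every $n\geq3$. The upper bound improves on the previous bound $\frac52n-6$ by an unbounded amount, and its proof uses the rank of matrices over the field with three elements.
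\end{abstract}

\section{Introduction}

All graphs are finite and simple. A \emph{$k$-coloring} of a graph $G$ gives one of $k$ colors to each vertex, so that adjacent vertices receive different colors. The graph $G$ is \emph{uniquely $k$-colorable} if its chromatic number is $k$ and any two of its $k$-colorings differ only by a permutation of the colors. Such a graph is \emph{edge-critical} if, for every edge $e$, the graph $G-e$ is not uniquely $k$-colorable.

Unique colorability cannot be achieved with few edges, because one can exchange two colors on any component of the subgraph that they induce.

\begin{proposition}[Cartwright and Harary \cite{ch68}]\label{kempe}
In a uniquely $k$-colorable graph, the union of any two color classes induces a connected subgraph.
\end{proposition}

Hence a uniquely $k$-colorable graph on $n$ vertices has at least $(k-1)n-\binom k2$ edges. It is natural to ask by how much an edge-critical graph can exceed this bound. For planar graphs, only one value of $k$ is of interest. The edge-critical uniquely $2$-colorable graphs are trees, and Chartrand and Geller \cite{cg69} showed that uniquely $4$-colorable planar graphs are triangulations and that no planar graph is uniquely $5$-colorable.

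Let $\size(n)$ be the largest number of edges of an edge-critical uniquely $3$-colorable planar graph on $n$ vertices. Aksionov \cite{aks77} conjectured in 1977 that $\size(n)=2n-3$. In the same year, Mel'nikov and Steinberg found a counterexample with $16$ vertices and $30$ edges, and they raised the following problem.

\begin{problem}[Mel'nikov and Steinberg \cite{ms77}]\label{problem}
Determine $\size(n)$.
\end{problem}

They suggested the value $\frac94n-6$ for $n\geq12$. Matsumoto \cite{mat13} reached this value with an infinite family of graphs and gave an upper bound with coefficient $\frac83$. Li, Zhu, Shao and Xu \cite{lzsx} lowered the upper bound to $\frac52n-6$, and found graphs with $\frac52n-7$ edges for $n\in\{10,12,14\}$. To our knowledge, the densest infinite family so far is due to Li, Matsumoto, Zhu, Xu and Jensen \cite{lmzxj}, and it has $\frac73n-\frac{14}3$ edges. Table~\ref{table} collects these results.

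\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
Reference & Lower bound & Upper bound\\
\hline\hline
\cite{mat13} & $\frac94n-6$ for infinitely many $n$ & $\frac83n-\frac{17}3$\\
\hline
\cite{lzsx} & $\frac52n-7$ for $n\in\{10,12,14\}$ & $\frac52n-6$ for $n\geq6$\\
\hline
\cite{lmzxj} & $\frac73n-\frac{14}3$ for infinitely many $n$ & \\
\hline
Theorem~\ref{main} & $\frac52n-4\sqrt n$ & $\frac52n-\frac13n^{1/4}-3$\\
\hline
\end{tabular}
\caption{Bounds on $\size(n)$.}
\label{table}
\end{table}

The closest earlier work concerns a question of Gr\"unbaum on $4$-critical planar graphs, that is, the minimal planar graphs with no $3$-coloring at all. Koester \cite{koe91} proved that they have at most $\frac52n$ edges, and Dvo\v r\'ak and Feghali \cite{df23} showed that the constant $\frac52$ is optimal. Our construction is built on their lattice of triangles and quadrangles. We also adapt their way of coloring this lattice minus an edge, and we follow them in counting indispensable edges rather than describing a critical graph completely. What we need in addition is a boundary that leaves exactly one coloring. We obtain it by replacing their boundary gadgets with three edges, and by deleting one edge of the lattice.

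For the upper bound, we start from the observation that the triangular faces give linearly independent equations. This kind of argument was used for color-critical graphs by Stiebitz \cite{sti87} and by Abbott and Zhou \cite{az92}. Together with Euler's formula, it shows that these equations have a solution space of small dimension when the graph has almost $\frac52n$ edges. The new step is to bound, by a polynomial in this dimension, the number of small configurations that allow the density to exceed $\frac73$.

We obtain the following bounds.

\begin{theorem}\label{main}
For every $n\geq3$,
\[
\tfrac52n-4\sqrt n\ \leq\ \size(n)\ \leq\ \tfrac52n-\tfrac13n^{1/4}-3 .
\]
\end{theorem}

\begin{corollary}\label{cor}
As $n$ tends to infinity, $\size(n)/n$ tends to $\frac52$ and $\frac52n-\size(n)$ tends to infinity. In particular, there is no constant $\gamma$ such that $\size(n)=\gamma n+O(1)$.
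\end{corollary}

This answers Problem~\ref{problem} asymptotically and rules out every formula of the shape proposed in \cite{aks77,ms77}. We do not determine the exact value of $\size(n)$: our bounds leave the second-order term between $n^{1/4}$ and $n^{1/2}$.

Theorem~\ref{main} is derived from two separate statements.

\begin{theorem}\label{lower}
Let $a\geq1$ and $b\geq0$ be integers. If $n\geq 2ab+7a+3b+13$, then $\size(n)\geq 2n-3+ab$.
\end{theorem}

\begin{theorem}\label{upper}
If $G$ is an edge-critical uniquely $3$-colorable planar graph with $n\geq4$ vertices, then $G$ has at most $\frac52n-\frac13n^{1/4}-3$ edges.
\end{theorem}

Section~\ref{sec2} contains a few elementary tools. We prove Theorem~\ref{lower} and the lower bound of Theorem~\ref{main} in Section~\ref{sec3}, and Theorem~\ref{upper} in Section~\ref{sec4}.

\section{Elementary properties of witnesses and ranks}\label{sec2}

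From now on, the colors are the elements of the field $\F=\{0,1,2\}$, and a \emph{coloring} is a $3$-coloring.

\begin{definition}[Witness]
A \emph{witness} of an edge $e$ of a graph $G$ is a map $\phi:V(G)\to\F$ such that $e$ is the only edge of $G$ whose two endvertices have the same color.
\end{definition}

Permuting the colors of a witness gives another witness of the same edge. The next lemma is a reformulation of a criterion from \cite{lzsx}.

\begin{lemma}\label{witness}
A uniquely $3$-colorable graph $G$ is edge-critical if and only if each of its edges has a witness.
\end{lemma}

\begin{proof}
A witness of $e$ is a coloring of $G-e$. It is not a permutation of the coloring of $G$, since it gives the same color to both ends of $e$. If $e$ has no witness, then $G-e$ and $G$ have the same colorings, so $G-e$ is uniquely $3$-colorable.
\end{proof}

\begin{lemma}\label{stack}
For every $n\geq3$, we have $\size(n+1)\geq\size(n)+2$. In particular, $\size(n)\geq2n-3$.
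\end{lemma}

\begin{proof}
Take an edge-critical uniquely $3$-colorable planar graph and add a vertex $v$ adjacent to both ends of an edge. The new graph is planar and uniquely $3$-colorable. A witness of an old edge extends to $v$, which has only two neighbors. To get a witness of a new edge $uv$, color the old graph and give $v$ the color of $u$. So the new graph is edge-critical by Lemma~\ref{witness}. The second statement follows by starting from a triangle.
\end{proof}

\begin{lemma}\label{cycles}
Let $G$ be a uniquely $3$-colorable graph on $n$ vertices. If $G$ has $q$ pairwise edge-disjoint cycles, each of which receives only two colors, then $|E(G)|\geq2n-3+q$.
\end{lemma}

\begin{proof}
Let $n_0,n_1,n_2$ be the sizes of the color classes. By Proposition~\ref{kempe}, the three subgraphs induced by two classes are connected. They remain connected when we delete one edge from each of the $q$ cycles. Hence $|E(G)|-q\geq\sum_{i<j}(n_i+n_j-1)=2n-3$.
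\end{proof}

The last tool is a standard bound on the rank of a matrix obtained by applying a polynomial entrywise (see \cite{alon03} for the case of one variable).

\begin{lemma}\label{rank}
Let $K$ be a vector space of dimension $d$ over $\F$, and let $P\in\F[z_1,\dots,z_s]$ be a polynomial whose monomials have degrees $k_1,\dots,k_r$. Let $I$ be a finite set. For each $i\in I$, let $\ell_i$ be a linear form on $K$ and let $\psi_{i,1},\dots,\psi_{i,s}\in K$. Suppose that, for all $i,j\in I$,
\[
P\bigl(\ell_j(\psi_{i,1}),\dots,\ell_j(\psi_{i,s})\bigr)\neq0\quad\text{if and only if}\quad i=j .
\]
Then $|I|\leq d^{k_1}+\dots+d^{k_r}$.
\end{lemma}

\begin{proof}
For $1\leq p\leq s$, the matrix $\bigl(\ell_j(\psi_{i,p})\bigr)_{i,j\in I}$ is a sum of $d$ matrices of rank at most one, as we see by choosing a basis of $K$. An entrywise product of matrices of rank at most one has rank at most one. So a monomial of degree $k$, applied entrywise to these $s$ matrices, gives a matrix of rank at most $d^k$. Thus $P$ gives a matrix of rank at most $d^{k_1}+\dots+d^{k_r}$. By hypothesis, this matrix is diagonal with nonzero diagonal entries, so its rank is $|I|$.
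\end{proof}

\section{Proof of Theorem~\ref{lower}}\label{sec3}

\paragraph{Notations and drawing conventions.}
Let $h=a+2\geq3$ and $w=b+3\geq3$. We define a graph $H$ (see Figure~\ref{figure}) with the following vertices:
\begin{itemize}
\item $x_{i,j}$ for $1\leq i\leq h$ and $0\leq j\leq w$;
\item $y_{i,j}$ for $1\leq i\leq h-1$ and $1\leq j\leq w$, together with $y_{0,1}$ and $y_{0,w}$.
\end{itemize}
Its edges are the following:
\begin{itemize}
\item for each $i$, the edges of the path $x_{i,0}x_{i,1}\dots x_{i,w}$, which we call \emph{row $i$};
\item the edges from each $y_{i,j}$ to those of $x_{i,j-1}$, $x_{i,j}$, $x_{i+1,j-1}$, $x_{i+1,j}$ that exist;
\item the three \emph{outer edges} $x_{1,0}x_{h,0}$, $x_{1,w}x_{h,w}$ and $y_{0,1}y_{0,w}$.
\end{itemize}
For a fixed $j$, the vertices $y_{i,j}$ form \emph{column $j$}. Apart from its boundary, $H$ is the lattice of \cite{df23}.

We draw $x_{i,j}$ at the point $(2j,2i)$ and $y_{i,j}$ at the point $(2j-1,2i+1)$. The first two outer edges go around the left and the right side, and all other edges are straight. This shows that $H$ is planar. Its number of vertices is
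\[
n_H=h(w+1)+(h-1)w+2=2ab+7a+3b+13 .
\]
Finally, let $e_0$ be the edge $y_{1,2}x_{1,1}$.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=0.62,v/.style={circle,draw,fill=white,inner sep=1.2pt,font=\scriptsize}]
\foreach \i in {2,3}{\foreach \j in {2,3,4}{
  \fill[gray!30] (2*\j,2*\i)--(2*\j-1,2*\i+1)--(2*\j,2*\i+2)--(2*\j+1,2*\i+1)--cycle;}}
\foreach \i in {1,...,4}{\draw (0,2*\i)--(12,2*\i);}
\foreach \i in {1,2,3}{\foreach \j in {1,...,6}{
  \draw (2*\j-2,2*\i+2)--(2*\j-1,2*\i+1)--(2*\j,2*\i+2);
  \draw (2*\j-1,2*\i+1)--(2*\j,2*\i);}}
\foreach \i in {2,3}{\foreach \j in {1,...,6}{\draw (2*\j-1,2*\i+1)--(2*\j-2,2*\i);}}
\foreach \j in {1,3,4,5,6}{\draw (2*\j-1,3)--(2*\j-2,2);}
\draw[dashed,thick] (3,3)--(2,2);
\draw (0,2)--(1,1)--(2,2);
\draw (10,2)--(11,1)--(12,2);
\draw[very thick] (1,1)--(11,1);
\draw[very thick] (0,2) to[bend left=40] (0,8);
\draw[very thick] (12,2) to[bend right=40] (12,8);
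\foreach \j/\col in {0/0,1/2,2/0,3/1,4/0,5/1,6/0}{\node[v] at (2*\j,2) {\col};}
\foreach \i in {2,3,4}{\foreach \j/\col in {0/2,1/0,2/1,3/0,4/1,5/0,6/1}{\node[v] at (2*\j,2*\i) {\col};}}
\foreach \i in {1,2,3}{\foreach \j/\col in {1/1,2/2,3/2,4/2,5/2,6/2}{\node[v] at (2*\j-1,2*\i+1) {\col};}}
\node[v] at (1,1) {1};
\node[v] at (11,1) {2};
\node at (-0.8,1.6) {$x_{1,0}$};
\node at (-0.8,8.4) {$x_{h,0}$};
\node at (12.9,1.6) {$x_{1,w}$};
\node at (12.9,8.4) {$x_{h,w}$};
\node at (1,0.3) {$y_{0,1}$};
\node at (11,0.3) {$y_{0,w}$};
\end{tikzpicture}
\caption{The graph $H$ for $h=4$ and $w=6$, with the unique coloring of $H-e_0$. The outer edges are bold, the edge $e_0$ is dashed, and the cycles $Q_{i,j}$ bound the shaded faces.}
\label{figure}
\end{figure}

\subsection{Witnesses in $H$}

For $1\leq k\leq w-1$, we define a pattern $R_k:\{0,\dots,w\}\to\F$ for the rows and a pattern $C_k:\{1,\dots,w\}\to\F$ for the columns:
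\[
R_k(j)=\begin{cases}
0&\text{if $j-k$ is even,}\\
2&\text{if $j-k$ is odd and $j<k$,}\\
1&\text{if $j-k$ is odd and $j>k$,}
\end{cases}
\qquad\qquad
C_k(j)=\begin{cases}
1&\text{if $j\leq k$,}\\
2&\text{if $j>k$.}
\end{cases}
\]

\begin{observation}\label{patterns}
For $1\leq k\leq w-1$ and $1\leq j\leq w$, the colors $R_k(j-1)$, $R_k(j)$ and $C_k(j)$ are pairwise distinct. We also have $C_k(1)=1$ and $C_k(w)=2$. For $2\leq k\leq w-1$, the patterns $C_{k-1}$ and $C_k$ differ only at $j=k$, whereas $R_{k-1}$ and $R_k$ differ at every $j$.
\end{observation}

Indeed, $\{R_k(j-1),R_k(j)\}$ is $\{0,2\}$ when $j\leq k$ and $\{0,1\}$ when $j>k$. Moreover, exactly one of $R_{k-1}(j)$ and $R_k(j)$ is $0$.

\begin{lemma}\label{many}
Let $1\leq i\leq h-1$ and $2\leq k\leq w-1$. Each of the four edges incident to $y_{i,k}$ has a witness in $H$.
\end{lemma}

\begin{proof}
Let $(p,q)$ be either $(k,k-1)$ or $(k-1,k)$. We color $H-y_{i,k}$ as follows:
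\begin{itemize}
\item if $i'\leq i$, then $x_{i',j}$ receives $R_p(j)$ and $y_{i',j}$ receives $C_p(j)$;
\item if $i'>i$, then $x_{i',j}$ receives $R_q(j)$ and $y_{i',j}$ receives $C_q(j)$.
\end{itemize}
We check with Observation~\ref{patterns} that this is a coloring. The edges of the rows are properly colored. So are the edges between a vertex $y_{i',j}$ and the rows, because $C_p(j)=C_q(j)$ in the case where $i'=i$ and $j\neq k$. Row $1$ follows $R_p$ and row $h$ follows $R_q$, so the first two outer edges are properly colored. The ends of the third one have colors $1$ and $2$.

The neighbors $x_{i,k-1}$, $x_{i,k}$, $x_{i+1,k-1}$, $x_{i+1,k}$ of $y_{i,k}$ have colors $2,0,0,1$ when $(p,q)=(k,k-1)$, and colors $0,1,2,0$ when $(p,q)=(k-1,k)$. In both cases, each of the colors $1$ and $2$ appears exactly once. Giving one of these two colors to $y_{i,k}$ produces the four witnesses.
\end{proof}

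\subsection{The unique coloring of $H-e_0$}

Let $\sigma$ be the witness of $e_0$ constructed in Lemma~\ref{many}, for which $i=1$, $(p,q)=(2,1)$ and $\sigma(y_{1,2})=2$. It is a coloring of $H-e_0$ in which rows $2,\dots,h$ follow $R_1$, column $1$ has color $1$, and all other columns have color $2$.

\begin{lemma}\label{unique}
The graph $H-e_0$ is uniquely $3$-colorable.
\end{lemma}

\begin{proof}
This graph contains a triangle and has the coloring $\sigma$, so its chromatic number is $3$. Let $\phi$ be any coloring of $H-e_0$. Since $y_{0,1}y_{0,w}$ is an edge, we may permute the colors so that $\phi(y_{0,1})=1$ and $\phi(y_{0,w})=2$. It suffices to show that this determines $\phi$.

Two consecutive vertices $y_{i-1,j}$ and $y_{i,j}$ of a column are both adjacent to both ends of the edge $x_{i,j-1}x_{i,j}$. This remains true without $e_0$, because there is no vertex $y_{0,2}$. Hence all vertices of column $j$ have the same color $c_j$, with $c_1=1$ and $c_w=2$. The three colors of a triangle add up to $0$, so
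\begin{equation}\label{rowrule}
\phi(x_{i,j-1})+\phi(x_{i,j})+c_j=0\qquad\text{for all $1\leq i\leq h$ and $1\leq j\leq w$ with $(i,j)\neq(1,2)$.}
\end{equation}

Let $\delta_j=\phi(x_{1,j})-\phi(x_{h,j})$. By (\ref{rowrule}), we have $\delta_j=-\delta_{j-1}$ for all $j\in\{1,\dots,w\}\setminus\{2\}$. The outer edges give $\delta_0\neq0$ and $\delta_w\neq0$. Therefore $\delta_j\neq0$ for all $0\leq j\leq w$.

For $2\leq j\leq w-1$, the vertices $x_{1,j}$ and $x_{h,j}$ thus have two different colors, and each of them has a neighbor in column $j$ and a neighbor in column $j+1$. This forces $c_j=c_{j+1}$, so $c_2=\dots=c_w=2$.

For $i\geq2$, the vertex $x_{i,1}$ has neighbors in columns $1$ and $2$, so its color is $0$. Then (\ref{rowrule}) determines all of row $i$. Finally, let $0\leq j\leq w$ and $j'=\max\{j,1\}$. Both $x_{1,j}$ and $x_{h,j}$ have a neighbor in column $j'$, and $\delta_j\neq0$. So $\phi(x_{1,j})$ is the only color that differs from the two distinct colors $c_{j'}$ and $\phi(x_{h,j})$.
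\end{proof}

\subsection{Extracting an edge-critical subgraph}

By Lemma~\ref{unique}, we can choose a uniquely $3$-colorable spanning subgraph $G$ of $H-e_0$ with as few edges as possible. Then $G$ is planar and edge-critical, and its coloring is $\sigma$.

\begin{lemma}\label{kept}
Every edge $e\neq e_0$ that has a witness in $H$ belongs to $G$.
\end{lemma}

\begin{proof}
Otherwise this witness is a coloring of $G$. It gives the same color to both ends of $e$, and $\sigma$ does not. This contradicts the unique colorability of $G$.
\end{proof}

For $2\leq i\leq h-1$ and $2\leq j\leq w-2$, let $Q_{i,j}$ be the $4$-cycle $x_{i,j}\,y_{i,j}\,x_{i+1,j}\,y_{i,j+1}$. By Lemmas~\ref{many} and~\ref{kept}, it is contained in $G$. It receives only the colors $R_1(j)$ and $2$ under $\sigma$. These cycles are pairwise edge-disjoint, since the $y$-end of an edge of $Q_{i,j}$ determines $i$ and its $x$-end determines $j$. There are $(h-2)(w-3)=ab$ of them, so Lemma~\ref{cycles} gives
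\[
\size(n_H)\geq|E(G)|\geq2n_H-3+ab .
\]
By Lemma~\ref{stack}, we get $\size(n)\geq2n-3+ab$ for every $n\geq n_H$. This proves Theorem~\ref{lower}.

\subsection{The lower bound of Theorem~\ref{main}}

For $3\leq n\leq51$, we have $\frac n2+3\leq4\sqrt n$, so Lemma~\ref{stack} is enough. Let $n\geq52$. Choose an odd integer $s$ with $\frac35\sqrt n\leq s\leq\frac65\sqrt n$, so that $s\geq5$, and let
\[
a=\frac{s-3}2,\qquad b=\left\lfloor\frac{n-7a-13}{s}\right\rfloor .
\]
We have $a\geq1$, and $b\geq0$ because $7a+13\leq\frac{21}5\sqrt n+13\leq n$. Moreover, $2ab+3b=sb\leq n-7a-13$, so Theorem~\ref{lower} applies. Since $sb\geq n-7a-13-(s-1)=n-\frac32-\frac92s$, we obtain
\[
ab\ \geq\ \Bigl(\frac12-\frac3{2s}\Bigr)\Bigl(n-\frac32-\frac92s\Bigr)\ \geq\ \frac n2+6-\Bigl(\frac{9s}4+\frac{3n}{2s}\Bigr).
\]
The last bracket is a convex function of $s$, and its values at $\frac35\sqrt n$ and $\frac65\sqrt n$ are $3.85\sqrt n$ and $3.95\sqrt n$. Hence $\size(n)\geq2n-3+ab\geq\frac52n-4\sqrt n$.

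\section{Proof of Theorem~\ref{upper}}\label{sec4}

\paragraph{Notations.}
Let $G$ be an edge-critical uniquely $3$-colorable planar graph with $n\geq4$ vertices and $m$ edges. It is connected by Proposition~\ref{kempe}, and each of its edges has a witness by Lemma~\ref{witness}. We fix a plane embedding of $G$. Let $\mathcal T$ be the set of faces of length $3$, and let $t=|\mathcal T|$. Since $G$ is connected and is not a triangle, two faces of $\mathcal T$ share at most one edge.

We use the following terms:
\begin{itemize}
\item An edge is \emph{free} if it lies on no face of $\mathcal T$.
\item A \emph{patch} is a component of the graph on $\mathcal T$ in which two faces are adjacent when they share an edge.
\item A \emph{$k$-patch} is a patch with exactly $k$ faces.
\end{itemize}
Let $m_0$ be the number of free edges, and let $p_k$ be the number of $k$-patches.

For a map $\psi:V(G)\to\F$ and a face $T\in\mathcal T$, we write $\psi(T)$ for the sum of $\psi$ over the three vertices of $T$. Let
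\[
K=\{\psi:V(G)\to\F\ \mid\ \psi(T)=0\text{ for all }T\in\mathcal T\},\qquad d=\dim K .
\]
The constant maps belong to $K$, so $d\geq1$.

We first give two bounds on $m$ (Section~\ref{structure}). One is good when $d$ is large. The other involves $m_0$, $p_1$ and $p_2$, which we bound in terms of $d$ (Section~\ref{small}), so it is good when $d$ is small.

\subsection{Structural properties of $G$}\label{structure}

\begin{observation}\label{sum}
Let $\phi$ be a witness of an edge $e$ and let $T\in\mathcal T$. Then $\phi(T)\neq0$ if and only if $e$ lies on $T$.
\end{observation}

Indeed, if $e$ does not lie on $T$, then $\phi(T)=0+1+2=0$. Otherwise, the colors on $T$ are $\alpha,\alpha,\beta$ with $\alpha\neq\beta$, and $\phi(T)=\beta-\alpha$.

\begin{lemma}\label{independent}
We have $t=n-d$.
\end{lemma}

\begin{proof}
We must show that the linear forms $\psi\mapsto\psi(T)$, for $T\in\mathcal T$, are independent. Suppose that $\sum_{T\in\mathcal S}\lambda_T\psi(T)=0$ for all maps $\psi$, where $\mathcal S\subseteq\mathcal T$ is nonempty and every $\lambda_T$ is nonzero. Let $e$ be an edge on a face of $\mathcal S$, and take for $\psi$ a witness of $e$. By Observation~\ref{sum}, the other face incident to $e$ must belong to $\mathcal S$ as well. The dual of $G$ is connected, so every face belongs to $\mathcal S$ and $G$ is a triangulation.

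Let $v$ be a vertex. As $n\geq4$, the neighbors of $v$ form a cycle, whose length is even because $G$ is $3$-colorable. Let $e$ be an edge of this cycle. A witness of $e$ uses only two colors on the neighbors of $v$, and they alternate along the rest of the cycle, which is a path of odd length. So the ends of $e$ have different colors, a contradiction.
\end{proof}

\begin{lemma}\label{euler}
We have $m\leq\frac52n-4-\frac d2$.
\end{lemma}

\begin{proof}
By Euler's formula, $G$ has $m-n+2$ faces, and those outside $\mathcal T$ have length at least $4$. Hence $2m\geq4(m-n+2)-t$, that is, $m\leq2n-4+\frac t2$. We conclude with Lemma~\ref{independent}.
\end{proof}

\begin{lemma}\label{patches}
We have $m\leq\frac73t+m_0+\frac23p_1+\frac13p_2$.
\end{lemma}

\begin{proof}
For $i\in\{1,2\}$, let $m_i$ be the number of edges that lie on exactly $i$ faces of $\mathcal T$. Then $3t=m_1+2m_2$, so $m=m_0+3t-m_2$. The faces of a $k$-patch share at least $k-1$ edges, and $k-1\geq\frac23k$ when $k\geq3$. Therefore
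\[
m_2\ \geq\ \sum_{k\geq1}(k-1)p_k\ \geq\ \tfrac23t-\tfrac23p_1-\tfrac13p_2 ,
\]
and the result follows.
\end{proof}

\subsection{Counting free edges and small patches}\label{small}

For an edge $uv$ with a chosen order of its ends, let $\ell_{uv}$ be the linear form $\psi\mapsto\psi(u)-\psi(v)$. By the definition of a witness,
\begin{equation}\label{sign}
\ell_{uv}(\phi)\in\{1,-1\}\qquad\text{whenever $\phi$ is a witness of an edge other than $uv$.}
\end{equation}
In each of the next three lemmas, we combine the witnesses of the edges of a configuration into elements of $K$. We then give a polynomial that distinguishes this configuration from all others of the same kind.

\begin{lemma}\label{free}
We have $m_0\leq d^2+1$.
\end{lemma}

\begin{proof}
To each free edge $e$, we associate the form $\ell_e$ and a witness $\phi_e$ of $e$. By Observation~\ref{sum}, $\phi_e\in K$. By (\ref{sign}), for free edges $e$ and $f$, we have $1-\ell_f(\phi_e)^2\neq0$ if and only if $e=f$. We apply Lemma~\ref{rank} with $P=1-z_1^2$.
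\end{proof}

\begin{lemma}\label{one}
We have $p_1\leq2d^3$.
\end{lemma}

\begin{proof}
Let $T=v_1v_2v_3$ be a $1$-patch. For $1\leq i\leq3$, let $\phi_i$ be a witness of the edge of $T$ opposite to $v_i$. We permute its colors so that $\phi_i(v_i)=1$ and $\phi_i$ vanishes on the other two vertices of $T$. Then $\phi_i(T)=1$. No other face of $\mathcal T$ contains an edge of $T$, so Observation~\ref{sum} shows that
\[
\psi_1=\phi_1-\phi_3\qquad\text{and}\qquad\psi_2=\phi_2-\phi_3
\]
belong to $K$. We associate to $T$ these two vectors and the form $\ell_{v_1v_2}$. Let $P=z_1z_2(z_1-z_2)$.

For any linear form $\ell$, we have $P(\ell(\psi_1),\ell(\psi_2))\neq0$ if and only if $\ell(\phi_1)$, $\ell(\phi_2)$ and $\ell(\phi_3)$ are pairwise distinct. If $\ell$ is the form of $T$, these values are $1$, $-1$ and $0$. If $\ell$ is the form of another $1$-patch, they all lie in $\{1,-1\}$ by (\ref{sign}), so two of them are equal. Since $P$ has two monomials of degree $3$, Lemma~\ref{rank} gives the result.
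\end{proof}

\begin{lemma}\label{two}
We have $p_2\leq2d^4$.
\end{lemma}

\begin{proof}
Consider a $2$-patch with faces $T=uvr$ and $T'=uvr'$. Let $\phi_0$ be a witness of $uv$ with $\phi_0(u)=\phi_0(v)=0$. The colors $\alpha=\phi_0(r)$ and $\beta=\phi_0(r')$ are nonzero. We choose witnesses $\phi_1,\dots,\phi_4$ of the other four edges of the patch, and we permute their colors so that they take the following values on $u$ and $v$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|cc|cc}
i&\text{edge}&\phi_i(u)&\phi_i(v)&\phi_i(T)&\phi_i(T')\\
\hline
0&uv&0&0&\alpha&\beta\\
1&vr&\alpha&0&\alpha&0\\
2&ur&0&\alpha&\alpha&0\\
3&vr'&\beta&0&0&\beta\\
4&ur'&0&\beta&0&\beta
\end{array}
\]
The last two columns follow from the definition of a witness and Observation~\ref{sum}. No other face of $\mathcal T$ contains one of these five edges, so every $\phi_i$ has sum $0$ on all other faces of $\mathcal T$. Since $3\alpha=0$, the maps
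\[
\psi_1=\phi_2-\phi_1,\qquad\psi_2=\phi_4-\phi_3,\qquad\psi_3=\phi_0+\phi_1+\phi_2-\phi_3
\]
belong to $K$. We associate to the patch these three vectors and the form $\ell_{uv}$. Let $P=z_1z_2z_3(z_3-z_2)$.

Let $\ell$ be the form of some $2$-patch, and write $s_i=\ell(\phi_i)$ and $z_i=\ell(\psi_i)$.
\begin{itemize}
\item Suppose that $\ell$ is the form of the patch $\{T,T'\}$. Then $(s_0,\dots,s_4)=(0,\alpha,-\alpha,\beta,-\beta)$. As $-2=1$ in $\F$, we get $z_1=\alpha$, $z_2=\beta$, $z_3=-\beta$ and $z_3-z_2=\beta$. So $P(z_1,z_2,z_3)\neq0$.
\item Suppose that $\ell$ is the form of another $2$-patch. Then every $s_i$ lies in $\{1,-1\}$ by (\ref{sign}). We claim that $P(z_1,z_2,z_3)=0$, and we may assume that $z_1\neq0$ and $z_2\neq0$. Then $s_2=-s_1$ and $s_4=-s_3$, so $z_2=-2s_3=s_3$ and $z_3=s_0-s_3$. If $s_0=s_3$, then $z_3=0$. If $s_0=-s_3$, then $z_3=-2s_3=z_2$. This proves the claim.
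\end{itemize}
Since $P$ has two monomials of degree $4$, Lemma~\ref{rank} gives the result.
\end{proof}

\subsection{Bounding the number of edges of $G$}

We substitute Lemmas~\ref{independent}, \ref{free}, \ref{one} and~\ref{two} into Lemma~\ref{patches}. Since $d\geq1$, we obtain
\begin{equation}\label{second}
m\ \leq\ \tfrac73(n-d)+1+d^2+\tfrac43d^3+\tfrac23d^4\ \leq\ \tfrac73n+\tfrac23\bigl(d+\tfrac12\bigr)^4 .
\end{equation}

Let $g=\frac52n-3-m$. By Lemma~\ref{euler}, $g\geq1+\frac d2$. Hence $g\geq\frac32$ and $d+\frac12\leq2g-\frac32$, so (\ref{second}) yields
\[
\frac n6\ \leq\ g+3+\frac23\Bigl(2g-\frac32\Bigr)^4 .
\]
For $A\geq B\geq0$, we have $A^4-B^4\geq(A-B)A^3$. Thus $(2g-\frac32)^4\leq16g^4-12g^3$. Since $8g^3\geq g+3$, it follows that
\[
\frac n6\ \leq\ g+3+\frac{32}3g^4-8g^3\ \leq\ \frac{32}3g^4 .
\]
Therefore $n\leq64g^4\leq(3g)^4$, that is, $g\geq\frac13n^{1/4}$. This proves Theorem~\ref{upper}. As $\size(3)=3$, the upper bound of Theorem~\ref{main} also holds for $n=3$, and the proof of Theorem~\ref{main} is complete.

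\end{document}
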